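\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\se}{\mathsf e}
\newcommand{\Tc}{T_{\rm conv}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\title{The Convergence Time of Power Iteration for Tensor PCA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how long power iteration takes to find the signal in the rank one spiked tensor model of order $k\ge3$ when the signal strength $\beta$ is below $n^{(k-2)/2}$. For all $n^{\varepsilon}\le\beta\ll n^{(k-2)/2}$, the number of iterations from a random start is $\exp\{(I_k+o(1))\,n\beta^{-2/(k-2)}\}$, up to an additive $O(\log\log n)$. The constant $I_k$ solves an explicit variational problem. This proves the conjecture of Wu and Zhou that the running time is superpolynomial when $\beta\ll(n/\log n)^{(k-2)/2}$, and it gives the sharp threshold for every polynomial number of iterations. The analysis follows a single trajectory for many more steps than the tensor has entries.
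\end{abstract}

\section{Introduction}

In the spiked tensor model of Richard and Montanari \cite{RM} one observes
\[
X=\beta v^{\otimes k}+Z\in\otimes^k\R^n ,
\]
where $k\ge3$ is fixed, $\beta>0$, $v$ is an unknown unit vector, and $Z$ has i.i.d.\ $\cN(0,1/n)$ entries. Power iteration starts from a unit vector $u$ independent of $Z$ and sets
\[
u_0=u,\qquad u_{t+1}=\frac{X[u_t^{\otimes(k-1)}]}{|X[u_t^{\otimes(k-1)}]|}.
\]
We study its convergence time $\Tc=\inf\{t:|\ip{u_t}{v}|\ge1/2\}$.

\textbf{Algorithmic thresholds.}
Spectral and sum-of-squares methods recover $v$ once $\beta\gg n^{(k-2)/4}$ \cite{RM,HSS}. For randomly initialized power iteration, the threshold $n^{(k-2)/2}$ was predicted in \cite{RM}. Huang, Huang, Yang and Cheng \cite{HHYC} proved that a bounded number of iterations succeeds if $\beta|\ip uv|^{k-2}\ge n^{\varepsilon}$, and fails if $\beta\ge n^\varepsilon$ and $\beta|\ip uv|^{k-2}\le n^{-\varepsilon}$. For Langevin and Glauber dynamics, failure below this threshold is known from special disorder-dependent initializations \cite{BGJ} and is conjectured from a uniform one; see \cite{DS} for a recent account.

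\textbf{Longer runs.}
The closest earlier work is by Wu and Zhou \cite{WZ}. They compared the overlap with a scalar noisy recursion for up to $n^{1/(2k-2)}$ steps. Put $\ell=n\beta^{-2/(k-2)}$. For $1\ll\ell\ll\log n$ their theorem gives, with probability tending to one,
\begin{equation}\label{e:WZ}
e^{(c_k-o(1))\ell}\le\Tc\le e^{(1/2+o(1))\ell}+O(\log\log n),\qquad c_k=\tfrac12\max_{0\le a\le1}(a-a^{k-1})^2 .
\end{equation}
They conjectured that $\Tc$ is superpolynomial when $\ell\gg\log n$, and pointed out that their method cannot reach such times. Both \cite{HHYC} and \cite{WZ} use Gaussian conditioning, in which every step spends a fresh part of $Z$. After $n^{k-1}$ steps no such part need remain.

\subsection{Our Contributions}

\textbf{Convergence time.}
We prove the conjecture of \cite{WZ} and close the gap between the constants in \eqref{e:WZ}. We also extend the range from $\ell\ll\log n$ to $\ell\le n^{1-\varepsilon}$, where the running time is nearly exponential in $n$.

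\textbf{Convergence criterion.}
For a warm start, the transition between fast and slow convergence occurs exactly at $\beta|\ip uv|^{k-2}=1$, whenever $\ell\to\infty$ and $\beta\ge n^{\varepsilon}$.

\textbf{Method.}
The iteration is chaotic, so we can take fresh randomness from the fine digits of the initial vector. We reveal these gradually, in such a way that the current iterate is always uniformly described by a Gaussian law on a tiny flat disc. This is a version of the standard pairs of hyperbolic dynamics \cite{CD}. The disc depends on $Z$, but it has far fewer parameters than $Z$. We exploit this with a Gaussian version of the presampling argument from cryptography \cite{U,CDGS}. The noise felt by the overlap is then a smooth function on the disc, and the mechanism behind second order Poincar\'e inequalities \cite{Ch,NP} gives it Gaussian tails. The scalar recursion is that of \cite{WZ}, and $I_k$ is its Freidlin--Wentzell quasi-potential \cite{Ki}.

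\subsection{Notations}
We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms. Constants $C,c>0$ depend only on $k$, while $O(\cdot)$ may depend on all fixed parameters. Limits are taken as $n\to\infty$, and integer parts are omitted.

Section \ref{s:main} states the results and Section \ref{s:proof} proves them.

\section{Main Results}\label{s:main}

Fix $k\ge3$ and $\varepsilon\in(0,1/10)$. From now on
\[
b=\min\{\beta^{-1/(k-2)},n^{-\varepsilon}\},\qquad \ell=nb^2,
\]
and we assume $\ell\to\infty$. Define
\[
I=I_k=\inf\Big\{\frac12\sum_{t<j}(a_{t+1}-a_t^{k-1})^2:\ j\ge1,\ a_t\in[0,1],\ a_0=0,\ a_j=1\Big\}.
\]
Every such path crosses the maximizer in \eqref{e:WZ}, so $I_k\ge c_k>0$. Two-step paths show that $I_k<1/2$. For $k=3$ the constants in \eqref{e:WZ} are $1/32$ and $1/2$, and numerically $I_3\approx0.32$.

\begin{theorem}\label{t:lower}
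Let $|\ip uv|\le(1-\varepsilon)b$ and fix $\kappa>0$. With probability tending to one,
\[
|\ip{u_t}v|\le b\qquad\text{for all }t\le e^{(I_k-\kappa)\ell}.
\]
\end{theorem}

\begin{theorem}\label{t:upper}
Let $\beta\ge n^{\varepsilon(k-2)}$, so that $\ell=n\beta^{-2/(k-2)}$, and fix $\kappa>0$. The following hold with probability tending to one.
\begin{enumerate}
\item If $|\ip uv|\le(1-\varepsilon)b$, then $e^{(I_k-\kappa)\ell}\le\Tc\le e^{(I_k+\kappa)\ell}+C\log\log n$.
\item If $|\ip uv|\ge(1+\varepsilon)b$, then $\Tc\le C\log\log n$.
\end{enumerate}
In both cases $\min_\pm|u_t\mp v|\le C/\beta$ for all $t>\Tc$.
\end{theorem}

A uniformly random $u$ has $|\ip uv|=o(b)$ in probability, so the theorems have the following consequence.

\begin{corollary}
Let $u$ be uniform on the sphere. With probability tending to one:
\begin{enumerate}
\item if $\beta=(an/\log n)^{(k-2)/2}$ with $a>0$ fixed, then $\Tc=n^{I_k/a+o(1)}$;
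\item if $\beta\ll(n/\log n)^{(k-2)/2}$, then $\Tc\ge n^{D}$ for every fixed $D$;
\item if $\beta\le n^{o(1)}$, then $\Tc\ge\exp(n^{1-o(1)})$.
\end{enumerate}
\end{corollary}

The second statement is the conjecture of \cite{WZ}. We do not obtain matching bounds when $\beta=n^{o(1)}$. As in \cite{HHYC,WZ}, the noise tensor is not symmetrized.

\section{Proof of main theorems}\label{s:proof}

\subsection{Preliminaries}

Put $p=k-1$. Fix large constants $C_1\ll C_2\ll\dots\ll C_5$ depending only on $k$. Then fix, in this order, a small $\nu$, a large $j_0$, a small $\delta_0$, a small $\delta$ and a large $m$. Set
\begin{gather*}
\omega=n^\nu,\quad d=n/\omega,\quad h=\ell\omega,\quad \eta=\omega^{-1/5},\quad r_0=n^{-C_5},\quad \Lambda_\pm=\sqrt p\,e^{\pm\nu^2},\\
S=e^{\sqrt{\log n}},\qquad K=(\log n)^2,\qquad j_1=C_3\log(\ell\omega).
\end{gather*}
Let $s_1$ be the largest integer with $r_0\Lambda_+^{s_1}\le\omega^{-2}$, and put
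\[
s_2=s_1+C_1\log\omega,\qquad s_3=s_2+C_2\log\omega,\qquad s_4=3s_1/2 .
\]
Then $s_3+j_1+2\log n<s_4=O(\log n)$ and $(\Lambda_+/\Lambda_-)^{s_4}\le\omega^{1/2}$. The exponent in $\omega^C$ never depends on $\nu$, so $\omega^C\le n^{\varepsilon/100}$.

An event is \emph{negligible} if its probability is $O(e^{-ch})$. A union of $e^{O(\ell+\log^2n)}$ such events is negligible. A property is \emph{typical} if it fails with probability $O(n^{-D})$ for every $D$. We use the following standard facts.
\begin{itemize}
\item[(G1)] Regard $Z$ as a linear map $\otimes^p\R^n\to\R^n$. If orthonormal tensors $\tau_1,\tau_2,\dots$ are chosen successively as functions of the earlier values $Z\tau_i$, then the $Z\tau_i$ are i.i.d.\ $\cN(0,\mathrm{Id}/n)$. The same holds for a single row of $Z$ \cite{Bo}, \cite[Lemma 4.1]{HHYC}.
\item[(G2)] By Gaussian concentration, a $\lambda$-Lipschitz function of $\xi\sim\cN(0,\mathrm{Id}_d/d)$ is within $O(\lambda\omega b)$ of its mean outside probability $e^{-5h}$. It is typically within $\lambda\omega n^{-1/2}$ of its mean. A Lipschitz function on a subset is first extended to $\R^d$.
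\item[(G3)] The singular values of an $N\times M$ matrix with i.i.d.\ $\cN(0,1/n)$ entries, $N\ge M$, lie within $\sqrt{M/n}+s$ of $\sqrt{N/n}$ outside probability $2e^{-ns^2/2}$ \cite{V}.
\item[(G4)] For a standard Gaussian vector $g$ and $\Sigma\succeq0$, outside probability $2e^{-L}$ one has $-2\sqrt L\|\Sigma\|_F\le\ip g{\Sigma g}-\tr\Sigma\le2\sqrt L\|\Sigma\|_F+2L\|\Sigma\|$ \cite{LM}.
\end{itemize}
Outside probability $e^{-n}$, the norm of $Z$ as a multilinear map is at most $C$ \cite{RM}. We work on this event, and on the other events for $Z$ constructed below.

Write $q(y)=y^{\otimes p}$, $q(y,w)=Dq(y)w$, and
\[
H(y)=\ip v{Zq(y)},\qquad G(y)=Zq(y)-H(y)v,\qquad F=\pi\circ G,\qquad \pi(g)=g/\mathsf n(|g|).
\]
Here $\mathsf n$ is smooth, positive and constant near $0$, with $\mathsf n(r)\ge r$ and equality for $r\ge1/2$. Write $u_t$ as a positive multiple of $y_t=x_t+z_tv$, where $x_t\perp v$ is a unit vector. While $|G(y_t)|\ge1/2$, power iteration reads
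\[
x_{t+1}=F(y_t),\qquad z_{t+1}=(\beta z_t^p+H(y_t))/|G(y_t)| .
\]
We mostly follow the truncated map
\[
\Phi(y)=F(y)+b\,\chi_0\Big(\frac{\beta z^p+H(y)}{b\,\mathsf n(|G(y)|)}\Big)v,\qquad z=\ip yv .
\]
The function $\chi_0$ is smooth and odd, with $0\le\chi_0'\le1$. It is the identity on $[-13,13]$ and is constant on $[14,\infty)$. \emph{The orbit} means the $\Phi$-orbit. For $|y|\le3$ and $|z|\le14b$ we have $\|D\Phi\|\le C$ and $\|D^2\Phi\|\le C/b$. With $\zeta_t=z_t/b$ and $g_t=H(y_t)/b$, whenever $|G(y_t)|=1+o(1)$,
\begin{equation}\label{e:scalar}
\zeta_{t+1}=\chi_0\big((1+o(1))(\beta b^{p-1}\zeta_t^p+g_t)\big).
\end{equation}
Note that $\beta b^{p-1}\le1$, with equality in Theorem \ref{t:upper}.

By rotation invariance the law of $(z_t)$ does not depend on $x_0$. We may therefore take $x_0$ proportional to $\bar x_0+r_0A_0\theta$. Here $\bar x_0\perp v$ is a fixed unit vector, $A_0:\R^d\to\{v,\bar x_0\}^\perp$ is a fixed isometry, and $\theta\sim\cN(0,\mathrm{Id}_d/d)$ is independent of $Z$.

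The orbit is \emph{regular at time $t$} if the following hold, where conditions involving negative times are omitted.
\begin{itemize}
\item[(R1)] $||G(y_t)|-1|\le\sqrt\eta$, and $|\ip{y_t}{y_r}|\le\sqrt\eta$ for $0<t-r\le\log n$.
\item[(R2)] Every $w$ in the range of $D_\theta y_t$ satisfies $\Lambda_-|w|\le|DF(y_t)w|\le\Lambda_+|w|$ and $|DH(y_t)w|\le\sqrt\eta|w|$.
\item[(R3)] For both $J=DF$ and $J=DF+v\,DH$, we have $\|J(y_t)\cdots J(y_{t-j_0+1})\|\le(\sqrt p\,e^{\nu^2/3})^{j_0}$.
\end{itemize}
A stretch of an orbit is \emph{$a$-tame} if the $j_0$-neighbourhood of $\{t:|\zeta_t|>\delta_0\}$ has at most $\nu^3j+a$ points in each subinterval of length $j$.

\begin{lemma}\label{l:stab}
Let $(y_t)$ be regular on an interval, and let $|y_t'-y_t|=o(1)$ there.
\begin{enumerate}
\item A product of $j$ consecutive matrices $DF(y'_t)$, or of averages of such matrices, has norm $O(\Lambda_+^j)$.
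\item If $(y_t)$ and $(y'_t)$ are $a$-tame orbits, then $|y_{t+j}-y'_{t+j}|=O(e^{Ca}\Lambda_+^j)|y_t-y_t'|$. Products of $j$ consecutive matrices $D\Phi(y'_t)$ have norm $O(e^{Ca}\Lambda_+^j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Cut the product into blocks of length $j_0$. In (1), each block has norm at most $(\sqrt p\,e^{\nu^2/2})^{j_0}$ by (R3). In (2), consider a block during and just after which $|\zeta|,|\zeta'|\le\delta_0$. There the truncation is inactive, and on the segment $[y_t,y_t']$ the untruncated map has derivative $DF+v\,DH+O(\delta_0)$. So the same bound holds for this block. The remaining steps number at most $2\nu^3j+2a+j_0$, and each contributes a factor $C$.
\end{proof}

\subsection{Presampling the noise}

Let $U_0\subset v^\perp$ be a subspace. A \emph{forced orbit} from $U_0$ is a sequence $y_t=x_t+z_tv$, $t\le S$, with $x_0\in U_0$, $|x_0|\le2$ and $x_{t+1}=F(y_t)$. The \emph{forcing} $(z_t)$ is arbitrary subject to $|z_t|\le n^{-\varepsilon/3}$. A \emph{probe} is a forced orbit together with vectors $w_t$ of one of two types.
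\begin{itemize}
\item Type I: $w_0\in U_0+\R v$ and $w_{t+1}=DF(y_t)w_t+\dot z_{t+1}v$, with arbitrary $|w_0|,|\dot z_t|\le1$.
\item Type II: $w_t=0$ before some time $r$, the vector $w_r$ lies in a fixed $\frac12$-net of the sphere with at most $5^n$ points, and afterwards $w_{t+1}=J(y_t)w_t$, with $J$ as in (R3).
\end{itemize}
Let $U\ni v$ be a subspace with orthogonal projection $P$, and put $P^\perp=1-P$. Let $\mathcal T$ be the span of all the tensors $(1-P^{\otimes p})q(y_t)$ and $(1-P^{\otimes p})q(y_t,w_t)$. A type I probe \emph{passes} $U$ if for all $\tau\in\mathcal T$
\begin{equation}\label{e:pass}
\big||Z\tau|-|\tau|\big|\le\eta|\tau|,\qquad |PZ\tau|\le\eta|\tau|,\qquad |\ip{Z\tau}a|\le\eta|\tau||a| .
\end{equation}
The last bound is required for $a=P^\perp Zq(y)$, with $y$ in an $n^{-10}$-net of the ball of radius $3$ in $U$. A type II probe passes if $Z|_{\mathcal T}=Z_1+Z_2$ with $\|Z_1\|\le1+\eta$ and $\|Z_2\|_F\le3$.

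We round an orthonormal basis of $U_0$, and all the real data of a probe, to precision $e^{-S^2}$. This changes $y_t$ and $w_t$ by less than $n^{-30}$. All later inequalities have room for such errors, and we suppress them.

\begin{lemma}\label{l:pre}
Outside probability $e^{-n}$, for every $U_0$ of dimension at most $2\eta^5n$ there is $U\supset U_0+\R v$, of dimension at most $\eta^{7/3}n$, which all probes from $U_0$ pass. The same holds with $\eta$ replaced by $n^{-1/6}$.

For one fixed $U_0$, outside a negligible event, all probes pass $U=\R v$, and type I probes also satisfy $|P_{U_0}Z\tau|\le\eta|\tau|$.
\end{lemma}
\begin{proof}
Suppose $\dim U\le\eta^{7/3}n$, and that we have revealed $Z$ on $U^{\otimes p}$ and nothing else. A given probe is computed by querying its tensors one at a time. By (G1), $Z|_{\mathcal T}$ is then a submatrix of a fresh $n\times(2S+2)$ Gaussian matrix.

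By (G3) and a union bound over the net, \eqref{e:pass} fails with probability at most $e^{-c\eta^2n}$. The fresh matrix has norm at most $1+\eta$ with probability at least $1/2$. By Gaussian isoperimetry, a type II probe therefore fails with probability at most $e^{-4n}$. There are $\exp(\eta^5n^{1+o(1)})$ probes of type I and at most $5^n$ times as many of type II. So the failure probabilities sum to at most $e^{-c\eta^2n}$. The same estimates prove the last assertion.

Now start from $U=U_0+\R v$. As long as some probe fails, add its vectors $y_t,w_t$ to $U$. The failure is determined by $Z$ on the $p$-th tensor power of the enlarged space. During the first $N=\eta^{5/2}n$ rounds the dimension stays below $\eta^{7/3}n$. Conditioning successively, the expected number of sequences of $N$ failing probes is at most $\exp(-c\eta^{9/2}n^2)$. There are only $\exp(\eta^5n^{2+o(1)})$ choices of $U_0$. Hence, for every $U_0$, the procedure stops before round $N$.
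\end{proof}

\begin{lemma}\label{l:fresh}
Suppose that all probes from $U_0$ pass $U$, and consider a forced orbit from $U_0$.
\begin{enumerate}
\item Let $|P^\perp y_r|\ge\omega^{-5p}$ and $t\ge r+C\log\omega$. If $||G(y_{t'})|-1|\le3\sqrt\eta$ for $r-1\le t'<t$, then $|Py_t|\le C\eta$.
\item Let $|Py_r|\le C\eta$ and $|x_r|=1$ for $t-\log n-1\le r\le t$, and let (R1) hold before time $t$ with tolerance $2\sqrt\eta$. Then (R1) and (R3) hold at time $t$, and the inequalities of (R2) hold for all type I vectors $w_t\perp x_t$. All of them hold with room to spare.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $Zq(y_t)=Zq(Py_t)+Z\tau$ with $\tau\in\mathcal T$, and put $\rho_t=|P^\perp y_t|$. Then $|\tau|^2=|y_t|^{2p}-|Py_t|^{2p}\ge\rho_t^2(2-\rho_t^2)$. By \eqref{e:pass}, $Z\tau$ is almost orthogonal to $U$ and to $P^\perp Zq(Py_t)$. Hence
\[
\rho_{t+1}^2\ge(1-C\sqrt\eta)\rho_t^2(2-\rho_t^2)-O(n^{-10}),\qquad |Py_{t+1}|\le C(|Py_t|^2+\eta).
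\]
The first inequality makes $|Py_t|$ smaller than a small constant within $C\log\omega$ steps. The second then gives the claim after $O(\log\log n)$ further steps.

(2) We have $|ZP^{\otimes p}q(y,w)|\le C|Py||w|$. So \eqref{e:pass} shows that any two tensors $q,q'$ of a type I probe at these times satisfy
\begin{equation}\label{e:iso}
\ip{Zq}{Zq'}=\ip q{q'}+O(\eta)|q||q'|,\qquad |\ip v{Zq}|=O(\eta)|q| .
\end{equation}
Thus $|G(y_t)|=1+O(\eta)$ and $\ip{y_t}{y_r}=\ip{y_{t-1}}{y_{r-1}}^p+O(\eta)$, which gives (R1). For $w\perp x_t$ we have $|q(y_t,w)|=(\sqrt p+O(\eta))|w|$ and $\ip{q(y_t)}{q(y_t,w)}=O(\eta)|w|$. This gives (R2).

For (R3), follow a type II probe for $j_0$ steps. After the first step $w_r\perp x_r$, and so
\[
|w_{r+1}|\le\big(\sqrt p+O(\eta)+2|Z_2\tau_r|\big)|w_r|,\qquad \tau_r=(1-P^{\otimes p})q(y_r,w_r/|w_r|).
\]
The tensor $q(y_r,w_r/|w_r|)$ is a sum of $p$ product tensors. For each position of $w_r$, these are almost orthonormal as $r$ varies, by (R1). Therefore $\|\sum_r\tau_r\tau_r^\top\|\le2p^2$ and $\sum_r|Z_2\tau_r|^2\le18p^2$. The product in (R3) thus has norm at most $Cp^{j_0/2}e^{C\sqrt{j_0}}$, which suffices for large $j_0$.
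\end{proof}

\begin{lemma}\label{l:init}
Outside a negligible event, the orbit is regular at all times $t\le S$. Moreover, there are i.i.d.\ $\gamma_t\sim\cN(0,1/\ell)$, with $\gamma_t$ independent of $y_0,\dots,y_t$, such that outside probability $O(e^{-10\ell})$
\[
|G(y_t)|=1+o(1),\qquad g_t=\gamma_t+o(1),\qquad t\le S .
\]
The last statement also holds for the untruncated iteration, as long as $|z_t|\le n^{-\varepsilon/3}$.
\end{lemma}
\begin{proof}
Use the last part of Lemma \ref{l:pre}, with $U_0$ spanned by $\bar x_0$ and the range of $A_0$. Here $|Py_t|=|z_t|\le\eta$ at all times, and $\ip{y_t}{y_0}=O(\eta)$ for $t\ge1$. The proof of Lemma \ref{l:fresh}(2) gives regularity by induction. It also gives $\ip{y_t}{y_r}=O(\eta)$ for all distinct $r,t\le S$.

Let $\tau_t$ be the Gram--Schmidt orthonormalization of the tensors $q(y_t)$, and put $\gamma_t=\ip v{Z\tau_t}/b$. Apply (G1) to the row $v^\top Z$, conditionally on $\theta$ and the other rows. Finally, $|g_t-\gamma_t|=O(S^2\eta)\max_{r\le S}|\gamma_r|$, and this maximum exceeds $S$ with probability at most $e^{-\ell S}$.
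\end{proof}

The next lemma will show that the image of a disc cannot stay close to $U$.

\begin{lemma}\label{l:ver}
Outside probability $e^{-n}$, for every $U$ with $\dim U\le\eta^{7/3}n$ there is a subspace $V\subset\otimes^p\R^n$ with $\dim V\le n$ such that
\[
\dist(q(y),V)\le2|P^\perp Zq(y)|+n^{-1}\qquad\text{for all }y\in U,\ |y|\le2 .
\]
\end{lemma}
\begin{proof}
Round $U$ and $y$ to precision $n^{-10}$. Let $V_i$ be the span of $q(y^1),\dots,q(y^i)$. Choose $y^1,y^2,\dots$ for as long as possible subject to $2|P^\perp Zq(y^i)|<\dist(q(y^i),V_{i-1})$. For a fixed sequence, by (G1), each inequality has conditional probability at most $e^{-cn}$: a Gaussian vector must fall in a ball of about half its usual radius. There are $e^{o(n^2)}$ choices of $U$ and of $n$ points in it. So the procedure stops before step $n$, and we let $V$ be the last span.
\end{proof}

\subsection{Regularity for long times}

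We reveal $\theta$ gradually. Let $\cF_0=\sigma(Z)$ and $\xi_0=\theta$, and let $\Psi_0$ be the map $\theta\mapsto y_0$. Given $\Psi_t$, put $M_t=D(\Phi\circ\Psi_t)(0)$. Set $B_t=r_0(M_t^\top M_t)^{-1/2}$ if this matrix exists and has norm at most $p^{-2/5}$, and $B_t=p^{-2/5}\mathrm{Id}$ otherwise. With an independent $\xi'_t\sim\cN(0,\mathrm{Id}_d/d)$ and $\bar B_t=(1-B_t^2)^{1/2}$, define
\[
\xi_t^\circ=\bar B_t\xi_t+B_t\xi_t',\qquad \xi_{t+1}=B_t\xi_t-\bar B_t\xi_t',\qquad \Psi_{t+1}(\xi)=\Phi\circ\Psi_t(\bar B_t\xi^\circ_t+B_t\xi),
\]
and $\cF_{t+1}=\sigma(\cF_t,\xi_t^\circ)$. Then $\xi_t=\bar B_t\xi_t^\circ+B_t\xi_{t+1}$. Hence $y_t=\Psi_t(\xi_t)$, where $\Psi_t$ is $\cF_t$-measurable and the \emph{seed} $\xi_t\sim\cN(0,\mathrm{Id}_d/d)$ is independent of $\cF_t$.

We call $\Psi_t$ the \emph{disc} at time $t$. It is \emph{flat} if, on $|\xi|\le3$, the singular values of $D\Psi_t$ lie in $[r_0/2,2r_0]$ and $\|D^2\Psi_t\|\le n^{C_4}r_0^2$. Let $\hat\zeta_t$ and $\hat g_t$ be the values of $z/b$ and $H/b$ at $\Psi_t(0)$. They are adapted. If the disc is flat and $|\xi_t|\le2$, they are within $n^{-1}$ of $\zeta_t$ and $g_t$.

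A time $t$ is \emph{high} if $|\hat\zeta_t|\ge1-\delta$. It is an \emph{entry} if it is high and the previous $m$ times are not. A \emph{window} is a set of $m$ consecutive times. The \emph{energy} of a set $W$ of times is $\frac12\sum_{t\in W}\hat g_t^2$. Fix $a_0<a_1<1$ with $a_0>0$ and $pa_0^{p-1}>p^{3/4}$. Let $\sigma$ be the first time at which one of the following is completed.
\begin{itemize}
\item[(S0)] A high time $t\le K$ occurs. If $\beta b^{p-1}<1$, we stop at any high time.
\item[(S1)] A window and one further time, all within an interval of length $K$, have energy at least $I+\delta$.
\item[(S2)] An entry is followed by $j_1$ times at which $\hat\zeta$ stays in $[a_1,10]$, or stays in $[-10,-a_1]$.
\item[(S3)] $|\hat\zeta_t|\ge10$.
\end{itemize}

\begin{lemma}\label{l:scalar}
Suppose that $(\hat\zeta,\hat g)$ satisfies \eqref{e:scalar} up to an additive $o(1)$, until some time not exceeding $\sigma$. Then the following hold until that time.
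\begin{enumerate}
\item The window preceding an entry contains a time with $|\hat\zeta|\le\delta$, or has energy above $1$. In either case its energy is at least $I-\delta$.
\item If $t<\sigma$ is an entry, then $|\hat g_r|\le2\sqrt\delta$ for all $r<\sigma$ outside that window with $|r-t|\le K/2$. Also $|\hat\zeta_r|\le\delta_0/3$ for $t-K/4\le r\le t-m$. Every high time before $\sigma$ is at most $j_1$ steps after an entry.
\item Before $\sigma$ the path is $3j_1$-tame, even with $\delta_0/2$ in place of $\delta_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
At a time that is not high, $|\hat\zeta_{r+1}|\le(1-\delta)|\hat\zeta_r|+|\hat g_r|+o(1)$. On a window with no high times and with energy at most $1$, summation gives
\begin{equation}\label{e:low}
\textstyle\sum_r|\hat\zeta_r|\le3\sqrt m/\delta .
\end{equation}
So $|\hat\zeta_r|\le\delta$ at some time in the window. From that time on, the recursion $a_{r+1}=\min(1,a_r^p+|\hat g_r|)$ dominates $\min(1,|\hat\zeta_r|)$ up to $o(1)$. Adding a first step from $0$ and a last step to $1$ costs at most $p^2\delta^2+o(1)$. This proves (1).

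The bound on $\hat g_r$ in (2) follows from (1) and (S1). With such small noise, a path that visits $[-\delta,\delta]$ stays in $[-3\sqrt\delta,3\sqrt\delta]$. Hence entries are at least $K/3$ apart. After an entry, the sign of $\hat\zeta$ is constant while $|\hat\zeta|\ge a_1$. By (S2), $|\hat\zeta|$ therefore drops below $a_1$ within $j_1$ steps, and it stays there while the noise is small. This locates the high times. In particular there are none in $[t-K/4-m,t)$, and \eqref{e:low} gives the bound on $\hat\zeta_r$.

Finally, (3) follows from \eqref{e:low} for large $m$, since the high times form clusters of length at most $j_1$ that start at least $K/3$ apart.
\end{proof}

\begin{lemma}\label{l:flat}
Let $t\le\sigma$. If the orbit is regular before time $t$ and $|\xi_r|\le2$ for $r\le t$, then $\Psi_t$ is flat.
\end{lemma}
\begin{proof}
We prove the flatness bounds on the ball $|\xi-\xi_t|\le5$, by induction on $t$. Since $\|B_r\|<1$, this ball corresponds to a subset of each earlier ball. Its orbits therefore stay within $O(r_0)$ of the true orbit, and they are $3j_1$-tame by Lemma \ref{l:scalar}. The chain rule and Lemma \ref{l:stab}(2) give
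\[
\|D^2\Psi_t\|\le\sum_{r\le t}O(e^{Cj_1}\Lambda_+^{t-r})\,\frac{r_0^2}{b}\,p^{-4(t-r)/5}\le n^{C_4}r_0^2 .
\]
On the previous ball, $D(\Phi\circ\Psi_{t-1})=M_{t-1}+O(n^{C_4+1}r_0^2)$. By (R2), the singular values of $M_{t-1}$ are at least $(1-o(1))\Lambda_-$ times the least singular value of $D\Psi_{t-1}$. Inductively the latter is $(1+o(1))r_0$. So the first case in the definition of $B_{t-1}$ applies, and all singular values of $D\Psi_t$ are $(1+O(n^{-10}))r_0$.
\end{proof}

Let $\cD_{t}\in\cF_t$ be the event that $\sigma>t$ and all discs up to time $t$ are flat. When we \emph{work on the disc at time $t_0$}, we condition on $\cF_{t_0}$, assume $\cD_{t_0}$, count time from $t_0$, and write $\xi=\xi_{t_0}$. Let $\bar x+A\xi$ be the first order Taylor polynomial at $0$ of the $v^\perp$-component of $\Psi_{t_0}$. Let $y_t(\xi;z)=x_t(\xi;z)+z_tv$ be the forced orbit started from $\bar x+A\xi$.

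Let $z(\xi)$ be the forcing of the true orbit. If $|\xi|\le2$ and the true orbit is regular before $t\le s_4$, then
\begin{equation}\label{e:shadow}
|y_t(\xi;z(\xi))-y_t|\le n^{-20}.
\end{equation}
Indeed, the initial error is $O(n^{C_4}r_0^2)$, and by Lemma \ref{l:stab}(1) it grows by a factor $O(r_0^{-3/2})$. Similarly, each true tangent vector $w_t$ agrees up to $n^{-15}|w_t|$ with the type I vector that has the same $\dot z$. Here we use $|w_r|\le\Lambda_-^{r-t}|w_t|$, which follows from (R2).

An \emph{anchor} is a seed $|\xi^*|\le2$ that is regular up to time $s_1$. We write $z^*=z(\xi^*)$ and $\|z\|_*=\sum_{r<s_1}\Lambda_+^{s_1-r}|z_r|$.

\begin{lemma}\label{l:spread}
Fix an anchor.
\begin{enumerate}
\item For $|\xi|\le3$ and $\|z-z^*\|_*\le\omega^{-2}$, the $j$-th derivative of $x_{s_1}(\xi;z)$ in the variables $(\xi,\omega^2z)$ is $O(\omega^{-2j})$, for each fixed $j\ge1$.
\item Let $U\ni v$ have dimension at most $\eta^{7/3}n$. Let $\xi\sim\cN(\xi_0,\lambda^2\mathrm{Id}_d/d)$, with $\lambda>0$ fixed. Outside probability $e^{-cd}$, if $|\xi|\le3$, the following holds for every forcing that equals $z^*$ before $s_1$: one of $y_{s_1}$ and $y_{s_1+1}$ is at distance at least $\omega^{-4p}$ from $U$.
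\end{enumerate}
\end{lemma}
\begin{proof}
(1) By induction on $t\le s_1$, these forced orbits stay within $O(\omega^{-2})$ of the anchor's orbit. So Lemma \ref{l:stab}(1) applies, and first derivatives at time $t$ are $O(\omega^{-2}\Lambda_+^{t-s_1})$. For $j\ge2$, the $j$-th derivative solves the linearized recursion with a source term $O((\omega^{-2}\Lambda_+^{r-s_1})^j)$ at time $r$. Summing over $r$ gives the bound.

(2) Consider the directions in which the true $z_0,\dots,z_{s_1}$ have zero derivative at $\xi^*$. They form a subspace of codimension at most $s_1+1$. There $D_\xi x_{s_1}(\xi^*;z^*)$ agrees with the true derivative up to a negligible relative error. By (R2) it is bounded below by $r_0\Lambda_-^{s_1}/4\ge\omega^{-3}$, while second derivatives are $O(\omega^{-4})$.

Take a pseudo-inverse and project out the constant term. We obtain a linear map $R$ with $\|R\|\le\omega^3$ and $Rv=0$, and a projection $\Pi$ of rank at least $d/2$, such that $Ry_{s_1}=\Pi(\xi-\xi_0)+o(1)$.

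Suppose both distances are below $\omega^{-4p}$. Lemma \ref{l:ver}, applied to $Py_{s_1}$, gives $\dist(q(y_{s_1}),V)\le C\omega^{-4p}$. Hence $q(\Pi(\xi-\xi_0))$ is within $o(1)$ of $V'=R^{\otimes p}V$. Outside probability $e^{-cd}$ we have $|\Pi(\xi-\xi_0)|\ge\lambda/2$. The direction $\vartheta$ of this vector is uniform on a sphere. With $\vartheta'$ an independent copy,
\[
\E|P_{V'}q(\vartheta)|^2\le\sqrt{\dim V'}\,\big(\E\ip\vartheta{\vartheta'}^{2p}\big)^{1/2}\le C\sqrt n/d=o(1).
\]
By concentration on the sphere, $|P_{V'}q(\vartheta)|\ge1/2$ has probability at most $e^{-cd}$.
\end{proof}

\begin{proposition}\label{p:reg}
Let $\cB$ be the event that, at some time $t<\min(\sigma,e^\ell)+s_4$, the orbit is not regular or $|\xi_t|>2$. Then $\cB$ is negligible.
\end{proposition}
\begin{proof}
We have $\bP(|\xi_t|>2)\le e^{-cd}$, and Lemma \ref{l:init} covers the times $t\le S$. Suppose the first failure is an irregularity at a time $t_0+s_4>S$. By Lemma \ref{l:flat}, $\cD_{t_0}$ holds, and we work on that disc.

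Let $U$ be given by Lemma \ref{l:pre} for the span of $\bar x$ and the range of $A$. Partition the forcings into $e^{O(\log^2n)}$ cells of $\|\cdot\|_*$-diameter $n^{-20}$. Choose an anchor in each cell that has one, and discard the exceptional seeds of Lemma \ref{l:spread}(2). The discarded set is negligible.

Take any other seed that is regular before $s_4$. By \eqref{e:shadow} and Lemma \ref{l:fresh}(1), its forced orbit has $|Py_t|\le C\eta$ for $s_2\le t\le s_4$. By Lemma \ref{l:fresh}(2) and \eqref{e:shadow}, it is also regular at time $s_4$. A union bound over $t_0\le e^\ell$ finishes the proof.
\end{proof}

\subsection{Gaussian tails on a disc}

We continue to work on a disc, and all estimates are uniform in the disc. In this subsection a \emph{regular seed} has $|\xi|\le2$ and is regular up to time $s_3$. Put $\varrho=bn^{\varepsilon/4}$. A \emph{reference} is an anchor for which the regular seeds with $\|z(\xi)-z^*\|_*\le\varrho$ have probability at least $e^{-2h}$. For $t\ge s_1$, let $x_t^*(\xi)$ be the forced orbit with forcing $z^*$ before $s_1$ and zero afterwards. Put
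\[
\phi_t(\xi)=\sqrt n\,H(x_t^*(\xi)).
\]
We extend functions of $\xi$ to $\R^d$ by composing with a smooth radial map into $\{|\xi|\le3\}$ that fixes $\{|\xi|\le2\}$.

Measure the forcing before $s_1$ in $\|\cdot\|_*$, and the later forcing in $\ell^1$. By Lemma \ref{l:spread}(1), the derivatives of $y_t(\xi;z)$ of order at most three are $O(C^{t-s_1})\le\omega^C$ for $s_1\le t\le s_3$. The regular seeds in the definition of a reference thus have orbits within $\omega^C\varrho$ of $x^*_t$. By (G2), the reference orbit then satisfies (R1) on $[s_1-1,s_3]$ with tolerance $3\sqrt\eta$, outside a negligible set.

\begin{proposition}\label{p:mom}
Outside a negligible event for $Z$, the following hold for every reference and all $r,t\in[s_2,s_3]$.
\begin{enumerate}
\item $\E\phi_t=o(1)$ and $\Cov(\phi_r,\phi_t)=\mathbf 1_{r=t}+o(1)$.
\item Outside a negligible set of seeds, the derivative of $H(y_t(\xi;z))$ in $z$, at the reference forcing, has norm at most $\omega^C(n^{-1/4}+b)$.
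\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: pieces and slices.}
A \emph{piece} of level $j$ is the law $\cN(\xi_0,4^{-j}\mathrm{Id}_d/d)$, with centre $\xi_0\sim\cN(0,(1-4^{-j})\mathrm{Id}_d/d)$. It is a mixture of pieces of level $j+1$, called its \emph{subpieces}. We use boundedly many levels. Until Step 6, expectations refer to a typical piece.

Fix $N=n^5$ unit vectors $a_i\in\R^{d_0}$, where $d_0=O(\log n)$, with $|\ip{a_i}{a_{i'}}|\le1/10$ for $i\ne i'$. A \emph{slice} is the family $\xi^i=\xi_0+2^{-j}\Xi a_i$, where $\Xi$ has i.i.d.\ $\cN(0,1/d)$ entries. Each $\xi^i$ has the law of the piece. The Gram matrix of any four $a_i$ dominates $\mathrm{Id}/4$. Hence any four $\xi^i$ are conditionally independent samples from four subpieces. In particular, let $y(\xi)$ be bounded and $\omega^C$-Lipschitz, with $|\E y|\le\mu$ on typical subpieces. Then typically
\begin{equation}\label{e:overlap}
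|\ip{y(\xi^i)}{y(\xi^{i'})}|\le\mu^2+\omega^Cn^{-1/2}\qquad(i\ne i').
\end{equation}

\emph{Step 2: removing one row.}
For a unit vector $\se\perp v$, an \emph{$\se$-cavity orbit} starts at time $s_1$ and follows
\[
\tilde y_t=\tilde x_t+z_tv,\qquad \tilde x_{t+1}=\pi\big((1-\se\se^\top)G(\tilde y_t)+f_t\se\big),
\]
with bounded constants $z_t,f_t$. For $\se=v$ we use the forced orbit. In both cases the recursion does not involve the row $Z_\se=\se^\top Z$.

By Lemma \ref{l:spread}(1) and Taylor's theorem, on a typical slice the points $x_{s_1}(\xi^i;z)$ agree up to $n^{-30}$ with the values at $a_i$ of a polynomial of degree $16/\nu$. This polynomial has $n^{o(1)}$ coefficients in $v^\perp$, each of norm at most $n$. After rounding, there are $\exp(n^{1+o(1)})$ choices of the polynomial, of $\se$, and of the constants. For each fixed choice, the cavity orbits $\tilde y^i_t$ are independent of $Z_\se$.

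Put $\tau_0=(1-vv^\top)/n$ if $p=2$, and $\tau_0=0$ otherwise. Let $\mathsf q_i$ be $q(\tilde y_t^i)$, or $q(\tilde y^i_t)-\tau_0$, or a sum of two such tensors at different times. Let $\bar{\mathsf q}=N^{-1}\sum\mathsf q_i$ and $\hat\Sigma=N^{-1}\sum\mathsf q_i\mathsf q_i^\top$. A union bound and (G4) give $L=n^{1+o(1)}$ such that, outside probability $e^{-n}$, all choices satisfy
\begin{equation}\label{e:cav}
|\ip{Z_\se}{\bar{\mathsf q}}|\le n^{o(1)}|\bar{\mathsf q}|,\qquad
-\sqrt L\|\hat\Sigma\|_F\le n\ip{Z_\se}{\hat\Sigma Z_\se}-\tr\hat\Sigma\le\sqrt L\|\hat\Sigma\|_F+L\|\hat\Sigma\| ,
\end{equation}
up to an additive $n^{-10}$. Now start a cavity orbit at $x_{s_1}(\xi;z)$, and suppose $|\E\tilde y_t|\le\mu$ on typical subpieces. By \eqref{e:overlap}, the average of $q(\tilde y_t)$ over a typical slice has norm at most $C\mu^2+\omega^Cn^{-1/2}$. So \eqref{e:cav} and (G2) give
\begin{equation}\label{e:mean}
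|\E\ip{Z_\se}{q(\tilde y_t)}|\le n^{o(1)}\mu^2+\omega^Cn^{-1/2}.
\end{equation}

\emph{Step 3: the mean of the orbit.}
Let $t\ge s_1+C\log\omega$. Apply Lemma \ref{l:pre} to the span of $\bar x$, the range of $A$, and $\E x_t^*$. Lemmas \ref{l:spread}(2) and \ref{l:fresh}(1) give $|\E x_t^*|\le C\eta$.

For $\se\perp v$, take $f_t=\E\ip\se{G(x_t^*)}$ and $z_t=0$. The reference orbit solves the cavity recursion with $f_t$ replaced by $\ip\se{G(x_t^*)}$. By (G2), typically $|\tilde x_t-x_t^*|\le\omega^Cn^{-1/2}$. Also $|G(x_t^*)|$ is typically within $\omega^Cn^{-1/2}$ of a constant close to $1$. Maximize \eqref{e:mean} over $\se$. If $|\E x_t^*|\le\mu$ on typical subpieces, we find $|\E x_{t+1}^*|\le n^{o(1)}\mu^2+\omega^Cn^{-1/2}$. After $O(1)$ repetitions,
\begin{equation}\label{e:small}
|\E x_t^*|\le\omega^Cn^{-1/2}\qquad(s_2-2\le t\le s_3).
\end{equation}
Overlaps in \eqref{e:overlap} are therefore at most $\omega^Cn^{-1/2}$. By the Poincar\'e inequality, $\|\E x_t^*x_t^{*\top}\|\le\omega^C/n$.

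\emph{Step 4: response.}
Displace one forcing coordinate, or one constant $f_r$, by an amount of norm $\lambda\le n^{-1/4}$. The orbit moves by at most $\omega^C\lambda$. By \eqref{e:mean} and \eqref{e:small}, the function $\lambda\mapsto\E\ip{Z_\se}{q(\tilde y_t)}$ is bounded by $\omega^Cn^{-1/2}$. Its second derivative is at most $\omega^C$. So its derivative at $0$ is at most $\omega^Cn^{-1/4}$. The derivative before averaging is $\omega^C$-Lipschitz in $\xi$, so (G2) with $\se=v$ proves (2). For $\se\perp v$, the same bound and Taylor's theorem show that typically
\begin{equation}\label{e:close}
|\ip{Z_\se}{q(x_t^*)-q(\tilde x_t)}|\le\omega^Cn^{-3/4}.
\end{equation}

\emph{Step 5: the mean of $q(x_t^*)$.}
We claim that for $t\ge s_2$
\begin{equation}\label{e:qmean}
|\E q(x_t^*)-\tau_0|^2\le n^{-8/7}.
\end{equation}
If $p\ge3$, the left side is the $p$-th moment of the overlap of two independent samples. It is at most $\omega^Cn^{-3/2}$.

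Let $p=2$. Apply Lemma \ref{l:pre}, with $n^{-1/6}$ in place of $\eta$, to the span of the polynomial coefficients of a typical slice. We get $\dim U\le n^{11/18}$. By \eqref{e:overlap}, the slice average of $|Px_{t-1}^*|^2$ is at most $\sqrt{\dim U}\,\omega^Cn^{-1/2}\le n^{-1/6}$. By \eqref{e:pass}, $|G(x_{t-1}^*)|=1+O(n^{-1/6})$ at some point of the slice. By (G2) this holds typically.

Next use the lower bound in \eqref{e:cav} for $\mathsf q_i=q(\tilde x_{t-1}^i)$. Here $\tr\hat\Sigma=1$ and $\|\hat\Sigma\|_F\le\omega^C/n$. With \eqref{e:close} we get $n\E\ip\se{G(x_{t-1}^*)}^2\ge1-\omega^Cn^{-1/4}$ for every unit $\se\perp v$. Thus
\[
\E x_t^*x_t^{*\top}\succeq(1-O(n^{-1/6}))\tau_0 .
\]
The left side has trace at most $1$, so it differs from $\tau_0$ by $O(n^{-1/6})$ in nuclear norm. The difference has operator norm at most $\omega^C/n$. Multiplying the two bounds gives \eqref{e:qmean}.

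\emph{Step 6: conclusion.}
Let $\mathsf q=q(x_t^*)-\tau_0$, and let $\Sigma=\E\mathsf q\mathsf q^\top$ on a typical piece of level $1$. The Poincar\'e inequality and Step 3 give $\|\Cov\mathsf q\|\le\omega^Cn^{-1}\|\E x_t^*x_t^{*\top}\|\le\omega^Cn^{-2}$. So $\|\Sigma\|\le2n^{-8/7}$ by \eqref{e:qmean}. The overlap bound gives $\|\Sigma\|_F^2\le\omega^Cn^{-2}$.

Now take a slice of level $0$. By the conditional independence in Step 1,
\[
\E\tr\hat\Sigma^4\le\E\tr(\Sigma_1\Sigma_2\Sigma_3\Sigma_4)+O(1/N)\le n^{-17/4},
\]
where the $\Sigma_i$ belong to the four subpieces, and the middle expectation is averaged over quadruples of distinct indices. Hence $L\,\E\|\hat\Sigma\|=o(1)$. The same follows for sums over two times.

We have $|\bar{\mathsf q}|^2\le\|\hat\Sigma\|$ and $\|\hat\Sigma\|_F^2\le C\|\hat\Sigma\|$. Also $\sqrt n\ip{Z_v}{\tau_0}=o(1)$ outside a negligible event. Taking expectations in \eqref{e:cav} with $\se=v$, we obtain $\E\phi_t=o(1)$ and $\E\phi_r\phi_t=\E\ip{x_r^*}{x_t^*}^p+o(1)$. Now (R1) gives (1).
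\end{proof}

For a smooth Lipschitz function $\phi$, and $\xi'$ an independent copy of $\xi$, put
\[
\Theta_\phi(\xi)=\frac1d\int_0^1\E_{\xi'}\nabla\phi\big(\rho\xi+\sqrt{1-\rho^2}\,\xi'\big)\,d\rho .
\]
For Lipschitz $f$, Gaussian integration by parts and the Hermite expansion \cite{NP} give
\begin{equation}\label{e:ibp}
\Cov(\phi,f)=\E[\Theta_\phi\cdot\nabla f],\qquad \E|\Theta_\phi|^2\le\operatorname{Var}(\phi)/d .
\end{equation}
Our derivative bounds show that $\Theta_{\phi_t}\cdot\nabla\phi_r$ and $\sqrt d\,|\Theta_{\phi_t}|$ are $\omega^C$-Lipschitz. So, outside a negligible set,
\begin{equation}\label{e:theta}
\Theta_{\phi_t}\cdot\nabla\phi_r=\mathbf 1_{r=t}+o(1),\qquad |\Theta_{\phi_t}|\le2/\sqrt d\qquad(s_2\le r,t\le s_3).
\end{equation}

\begin{lemma}\label{l:ldp}
For any bounded number of distinct times in $[s_2,s_3]$, the vector $(\phi_t/\sqrt\ell)$ satisfies the large deviation principle with speed $\ell$ and rate function $|x|^2/2$, uniformly over references and times.
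\end{lemma}
\begin{proof}
Let $\psi=\sum c_t\phi_t$ with fixed coefficients, and let $\mathcal K(\lambda)=\log\E e^{\lambda\psi}$. By \eqref{e:ibp},
\[
\mathcal K'(\lambda)=\E\psi+\lambda\E_\lambda[\Theta_\psi\cdot\nabla\psi],
\]
where $\E_\lambda$ is the expectation tilted by $e^{\lambda\psi}$. The variable $\Theta_\psi\cdot\nabla\psi$ is bounded by $\omega^C$. It is within $n^{-\varepsilon/4}$ of $\operatorname{Var}\psi$ outside probability $\exp(-n^{1-\varepsilon})$. For $|\lambda|\le\sqrt\ell$, the tilting density has $L^2$ norm at most $\exp(\omega^C\ell)\le\exp(\omega^Cn^{1-2\varepsilon})$. By Cauchy--Schwarz, the tilted mean is $|c|^2+o(1)$. Thus $\mathcal K(\sqrt\ell)/\ell\to|c|^2/2$ for every $c$, and the G\"artner--Ellis theorem \cite{DZ} applies along any sequence of references and times.
\end{proof}

We now compare the true noise with $\phi_t$. Say that a reference \emph{serves} a regular seed if $\|z(\xi)-z^*\|_*\le\varrho$. Continue such a seed from time $s_1$ with any forcing bounded by $\bar z\le n^{-\varepsilon/3}$. Proposition \ref{p:mom}(2), Taylor's theorem and \eqref{e:shadow} show that, outside a negligible set,
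\begin{equation}\label{e:comp}
H(y_t)=\phi_t/\sqrt n+o(b+\bar z),\qquad |G(y_t)|=1+o(1)\qquad(s_2\le t\le s_3).
\end{equation}
For the orbit itself this says $g_t=\phi_t/\sqrt\ell+o(1)$.

Call the disc \emph{quiet} if the regular seeds with $|\zeta_r|\le\delta_0/2$ for all $r\le s_1$ have probability at least $e^{-h}$.

\begin{lemma}\label{l:ref}
Each of the following holds outside a negligible set of seeds.
\begin{enumerate}
\item A family of $e^{o(\ell)}$ references serves all regular seeds that are $3j_1$-tame up to time $s_1$.
\item On a quiet disc one reference serves all regular seeds, and these seeds satisfy $|\zeta_r|\le\delta_0$ for $r\le s_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $\ell>\omega$, partition the forcings into $e^{O(\log^2n)}=e^{o(\ell)}$ cells of diameter $\varrho$. Discard the cells whose regular seeds have probability below $e^{-2h}$, and choose an anchor in each of the others.

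If $\ell\le\omega$, then $e^{Cj_1}\le\omega^C$. By Lemma \ref{l:stab}(2), on the seeds in question $z_r$ is $\omega^Cr_0\Lambda_+^r$-Lipschitz for $r\le s_1-C'\log\omega$. Here $C'$ is chosen so that any two of these orbits remain $o(1)$-close. For later $r$ we use $|z_r|\le14b$. By (G2), the forcings lie in a set of diameter $\omega^Cb\le\varrho$, outside a negligible set. So one cell suffices.

(2) Consider the regular seeds with $|\zeta_{r'}|\le\delta_0$ for all $r'<r$. By Lemma \ref{l:stab}(2), $z_r$ is $O(r_0\Lambda_+^r)$-Lipschitz on this set. By (G2), $\zeta_r$ is within $O(\omega^{-1})$ of a constant there, outside probability $e^{-5h}$. Quietness forces this constant to be at most $\delta_0/2+o(1)$ in absolute value. Induction on $r$ gives the bound on $\zeta_r$. The same estimates confine the forcing to a set of diameter $b$.
\end{proof}

\subsection{Proof of Theorem \ref{t:lower}}

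First suppose $\ell<(\log n)^{1/3}$. Then $e^\ell<S/2$, and Lemma \ref{l:init} covers all relevant times. With probability tending to one the first $m$ noises are $o(1)$, so $|\zeta_t|<1-\delta$ for $t\le m$. By the proof of Lemma \ref{l:scalar}(1), the first time with $|\zeta_t|\ge1-\delta$ is preceded by a window on which $\frac12\sum\gamma_r^2\ge I-\delta-o(1)$. A union bound excludes this up to time $e^{(I-2\delta)\ell}$.

Now let $\ell\ge(\log n)^{1/3}$, so that $K=e^{o(\ell)}$.

\begin{lemma}\label{l:energy}
Let $W\subset[0,e^\ell]$ be a single time, a window, or a window and one further time within an interval of length $K$. For fixed $E\in(0,1]$,
\[
\bP(\cB^c,\ \max W\le\sigma,\ W\text{ has energy at least }E)\le e^{-(E-o(1))\ell}.
\]
\end{lemma}
\begin{proof}
If $W\subset[0,S]$, use Lemma \ref{l:init}. Otherwise $\min W>s_2$. If $W$ fits in an interval of length $s_3-s_2$, work on the disc at time $\min W-s_2$. On our event the seed is regular and tame. So Lemma \ref{l:ref}(1), \eqref{e:comp} and Lemma \ref{l:ldp} give the bound, conditionally on the disc.

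In the remaining case, split $W$ into its earlier part $W_1$ and its later part $W_2$, and put $t_i=\min W_i-s_2$. By dividing $E$ along a fine grid, it suffices to treat the event that each $W_i$ has energy at least $E_i$.

Consider a reference of the disc at time $t_1$. Its functions $\phi_t$ at the times of $W_1$ are $\omega^C\sqrt n$-Lipschitz, with $C$ independent of $C_2$. Given $\cF_{t_2}$, the seed $\xi_{t_1}$ is an affine function of $\xi_{t_2}$ with linear part of norm at most $p^{-2(t_2-t_1)/5}$. Since $t_2-t_1\ge C_2\log\omega-m$, (G2) shows that these $\phi_t/\sqrt\ell$ are within $o(1)$ of their conditional means given $\cF_{t_2}$, outside a negligible event.

Thus, up to a negligible event, the condition on $W_1$ implies an $\cF_{t_2}$-measurable event of probability at most $e^{-(E_1-o(1))\ell}$. Apply the conditional bound to $W_2$ on the disc at time $t_2$.
\end{proof}

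Put $T_+=e^{(I+\delta/2)\ell}$. As above, the first $m$ times are not high with probability tending to one. By Lemmas \ref{l:scalar}(1) and \ref{l:energy}, the probability of an entry by time $\min(\sigma,e^{(I-2\delta)\ell})$ tends to zero. By Lemma \ref{l:energy} again,
\begin{equation}\label{e:S1}
\bP(\sigma\le T_+\text{ and (S1) occurs at }\sigma)\le T_+K\,e^{-(I+\delta-o(1))\ell}+o(1)\to0 .
\end{equation}
Each of (S0), (S2) and (S3) requires a high time. So, with probability tending to one, $\sigma>e^{(I-2\delta)\ell}$ and there is no high time until then. On this interval the orbit is the power iteration, and $|\ip{u_t}v|\le|z_t|\le b$. Taking $\delta<\kappa/2$ proves the theorem. \qed

\subsection{Proof of Theorem \ref{t:upper}}

Now $\beta b^{p-1}=1$. The bound on the norm of $Z$ gives $X[u_t^{\otimes p}]=\beta\ip{u_t}v^pv+O(1)$. This proves the last assertion of the theorem. It also shows that $\Tc\le t+1$ as soon as $|z_t|>n^{-\varepsilon/3}$, because then $\beta|\ip{u_t}v|^p\ge cn^{\varepsilon/3}$.

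We fix an escape route $\gamma^*\in\R^m$. Take the increments $a_{t+1}-a_t^p$ of a nearly optimal path in the definition of $I$. Enlarge the last one slightly, and add many zeros at both ends. We get $|\gamma^*|^2/2\le I+\delta/4$, and $\gamma^*$ has a coordinate larger than $3\sqrt\delta$. Moreover there is $\delta'>0$ with the following property. Any noise within $\delta'$ of $\gamma^*$ drives $|\zeta|$ above $11$, from any start with $|\zeta|\le1-\delta$. By monotonicity it also does so from any start with $\zeta^p\ge0$.

\medskip\noindent\emph{Short times.}
Apply Lemma \ref{l:init} to the untruncated iteration, and suppose that $|\zeta_t|\ge9$ at a stopping time $t\le S/2$. With probability tending to one, $|\gamma_{t+i}|\le2+i$ for all $i$. Then $|\zeta_{t+i+1}|\ge|\zeta_{t+i}|^{3/2}$ until $|z|>n^{-\varepsilon/3}$, which takes at most $C\log\log n$ steps.

In part (2), the first $O(1)$ noises are $o(1)$ and $|\zeta_0|\ge1+\varepsilon$. So $|\zeta|$ reaches $9$ in $O(1)$ steps, and (2) follows.

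In part (1) with $\ell<(\log n)^{1/3}$, consider consecutive windows. In each of them, with conditional probability at least $e^{-(I+\delta/3)\ell}$, the noise follows $\pm\gamma^*$, with the sign of $\zeta^p$ at the start of the window. So $|\zeta|$ reaches $9$ by time $T_+$ with probability tending to one.

\medskip
It remains to prove the upper bound in (1) when $\ell\ge(\log n)^{1/3}$. We have seen that (S0) and (S1) do not stop the orbit before $T_+$. We show that (S2) does not either, that $\sigma\le T_+$, and that (S3) leads to convergence. We will use twice that
\begin{equation}\label{e:count}
\sum_{t_0}\bP(t_0<\sigma\le t_0+s_4)\le s_4 .
\end{equation}

\medskip\noindent\emph{Step 1: the orbit does not linger.}
The idea is that an orbit which lingers near $\zeta=\pm1$ can be pushed over the barrier by a very small change of the seed. Suppose (S2) occurs at $\sigma$. Work on the disc for which the entry has relative time $t=s_2+m+C'\log\omega$, where $C_1\ll C'\ll C_2$. We treat the interval $[a_1,10]$. The other interval can occur only for odd $p$, and is symmetric.

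By Lemma \ref{l:scalar}(2), $|\zeta_r|\le\delta_0/2$ for $0\le r\le t-m$. On discs that are not quiet this event is negligible, off $\cB$. So assume the disc is quiet, and take the reference from Lemma \ref{l:ref}(2).

Let $\chi$ and $\chi_1$ be nondecreasing Lipschitz functions with values in $[0,1]$. We require $\chi=0$ below $a_0$ and $\chi=1$ near $[a_1,\infty)$, and $\chi_1=0$ below $11$ and $\chi_1=1$ above $12$. Put $t'=t+j_1$, and define
\begin{gather*}
\varphi=(e^{-h^2\Delta}-e^{-h})_+,\qquad \Delta=\max_{s_2\le r\le t-m}(|\zeta_r|-\delta_0/2)_+,\\
f_{t'+1}=\min(\zeta_{t'},12)_+/12,\qquad f_r=\chi(\zeta_r)\big[\chi_1(\zeta_r)+(1-\chi_1(\zeta_r))f_{r+1}\big]\quad(t<r\le t'),\\
f=\varphi f_{t+1},\qquad Q=\varphi\prod_{t<r\le t'}\chi(\zeta_r)(1-\chi_1(\zeta_r)).
\end{gather*}
These are $n^{O(1)}$-Lipschitz functions of the seed. On the event we want to bound, $Q\ge1/2$. Also
\begin{equation}\label{e:fQ}
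f\le Q+\mathbf 1\{\max_{t<r\le t'}\zeta_r\ge11\}.
\end{equation}
The function $f_{t+1}$ is nondecreasing in each $\zeta_r$. Its partial derivative in $\zeta_r$ vanishes unless $\zeta_{t+1},\dots,\zeta_r\in[a_0,12]$.

Let a dot denote the derivative along the vector field $\sqrt n\,\Theta_{\phi_t}$. Put $w_r=\dot y_r$ and $H_r=H(y_r)$. Consider a seed with $\varphi>0$, off $\cB$ and the negligible sets above. By \eqref{e:theta} and Lemmas \ref{l:stab}(2) and \ref{l:ref}(2), we have $\|\dot z\|_*\le1$ and $|w_{s_1}|\le1$. Hence $|w_r|\le C^{r-s_1}$ for $r\ge s_1$. The chain rule, \eqref{e:theta} and Proposition \ref{p:mom}(2) give
\[
\dot H_r=\mathbf 1_{r=t}+o(1)\qquad(s_2\le r\le s_3).
\]
Here moving from the reference forcing to the true one changes the derivatives by at most $\omega^C\varrho$. Differentiating $\Phi$, we get
\[
\dot z_{r+1}=\chi_0'\cdot\big[(1+o(1))(p\zeta_r^{p-1}\dot z_r+\dot H_r)+O(b|w_r|)\big].
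\]
Since $\varphi>0$, the multiplier of $\dot z_r$ is at most $1/2$ in absolute value on $[s_2,t-m]$. As $C'\gg C_1$, it follows that $\dot z_t=o(1)$.

Now suppose that $\zeta$ stays in $[a_0,12]$ after time $t$. Then $\dot z_{t+1}=1+o(1)$, and $\dot z_{r+1}\ge p^{7/10}\dot z_r$ up to time $s_3$. By (R2), $|\dot x_{r+1}|\le\Lambda_+(|\dot x_r|+\dot z_r)$. Since $\Lambda_+<p^{7/10}$ and $C_2\gg C'$, we have $|w_r|\le C\dot z_r$ by time $s_3$. From then on (R2) gives $\dot H_r=o(\dot z_r)$, and both inequalities persist by induction.

All contributions to $\dot f_{t+1}$ are therefore nonnegative. Keep only the one through $f_{t'+1}$, and use $b|\dot\varphi|\le h^2\omega^C(\varphi+e^{-h})$. This gives
\[
b\dot f\ge c\,p^{7j_1/10}Q-h^2\omega^C(f+e^{-h}).
\]
On the other hand, \eqref{e:ibp} and (G2) give $b\,\E\dot f=\sqrt\ell\,\Cov(\phi_t,f)\le(\ell\omega)^C\E f+e^{-h}$. These exponents $C$ do not depend on $C_3$. For large $C_3$, \eqref{e:fQ} therefore yields
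\[
\E[Q\mid\cF_{t_0}]\le\omega^{-1}\bP(\sigma\le t_0+s_4\mid\cF_{t_0})+n^{O(1)}\big(e^{-ch}+\bP(\cB\mid\cF_{t_0})\big).
\]
Sum over $t_0\le T_+$ and use \eqref{e:count}. The probability that (S2) occurs at $\sigma\le T_+$ is at most $O(s_4/\omega)+o(1)=o(1)$.

\medskip\noindent\emph{Step 2: $\sigma\le T_+$.}
Let $\mathcal Q_{t_0}$ be the event that $\cD_{t_0}$ holds and the disc is quiet. On such a disc, use Lemma \ref{l:ref}(2), \eqref{e:comp} and Lemma \ref{l:ldp}. With conditional probability at least $e^{-(I+\delta/3)\ell}-\bP(\cB\mid\cF_{t_0})$, the event $\cB$ fails and the noise on the window starting at $s_2$ is within $\min(\delta',\delta)/2$ of $\gamma^*$.

This forces $\sigma\le t_0+s_4$. Indeed, suppose not. If the first time of the window is not high, then (S3) occurs. If it is high, then the large coordinate of $\gamma^*$ contradicts Lemma \ref{l:scalar}(2). By \eqref{e:count},
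\[
\sum_{t_0\le T_+}\bP(\mathcal Q_{t_0})\le(s_4+1)e^{(I+\delta/3)\ell}=o(T_+).
\]
So $\bP(\mathcal Q_{t_0})=o(1)$ for some $t_0\in[K,T_+/2]$.

Now consider the event $\sigma>T_+$. By Lemma \ref{l:energy}, outside probability $o(1)$ we have $|\hat g_r|\le\sqrt\delta$ on $[t_0-K,t_0+s_1]$. By Lemma \ref{l:scalar} and \eqref{e:low}, the orbit then satisfies $|\zeta_r|\le\delta_0/2$ on $[t_0,t_0+s_1]$. So $\mathcal Q_{t_0}$ holds, up to a negligible event. Hence $\bP(\sigma>T_+)=o(1)$.

\medskip\noindent\emph{Step 3: convergence.}
With probability tending to one, (S3) thus occurs at a time $\sigma\in(K,T_+]$. Power iteration agrees with the orbit before $\sigma$, and it has $|\zeta_\sigma|\ge9$. Work on the disc at time $\sigma-s_2$, with a reference from Lemma \ref{l:ref}(1) that serves the seed.

By Lemma \ref{l:ldp} and a union bound over discs, references and times, $|\phi_r|\le2\sqrt\ell$ on $[s_2,s_3]$ outside probability $T_+e^{-(2-o(1))\ell}+o(1)=o(1)$. Apply \eqref{e:comp} to the untruncated iteration. For $r\ge\sigma$, as long as $|z_r|\le n^{-\varepsilon/3}$,
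\[
|\zeta_{r+1}|\ge(1-o(1))\big(|\zeta_r|^p-2-o(|\zeta_r|)\big)\ge|\zeta_r|^{3/2}.
\]
So $|z|$ exceeds $n^{-\varepsilon/3}$ within $C\log\log n<s_3-s_2$ steps, and $\Tc\le T_+ +C\log\log n$. Together with Theorem \ref{t:lower}, this completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{BGJ} G.~Ben Arous, R.~Gheissari and A.~Jagannath. Algorithmic thresholds for tensor PCA. \emph{Ann. Probab.} 48 (2020).
\bibitem{Bo} E.~Bolthausen. An iterative construction of solutions of the TAP equations for the Sherrington--Kirkpatrick model. \emph{Comm. Math. Phys.} 325 (2014).
\bibitem{Ch} S.~Chatterjee. Fluctuations of eigenvalues and second order Poincar\'e inequalities. \emph{Probab. Theory Related Fields} 143 (2009).
\bibitem{CD} N.~Chernov and D.~Dolgopyat. Brownian Brownian motion I. \emph{Mem. Amer. Math. Soc.} 198 (2009).
\bibitem{CDGS} S.~Coretti, Y.~Dodis, S.~Guo and J.~Steinberger. Random oracles and non-uniformity. \emph{EUROCRYPT} (2018).
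\bibitem{DS} A.~Das and T.~Schramm. Averaged annealed Markov chains achieve the algorithmic threshold for tensor PCA, Part I: Glauber dynamics. arXiv:2610.16705.
\bibitem{DZ} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}. Springer, 1998.
\bibitem{HSS} S.~Hopkins, J.~Shi and D.~Steurer. Tensor principal component analysis via sum-of-square proofs. \emph{COLT} (2015).
\bibitem{HHYC} J.~Huang, D.~Z.~Huang, Q.~Yang and G.~Cheng. Power iteration for tensor PCA. \emph{J. Mach. Learn. Res.} 23 (2022). arXiv:2012.13669.
\bibitem{Ki} Y.~Kifer. A discrete-time version of the Wentzell--Freidlin theory. \emph{Ann. Probab.} 18 (1990).
\bibitem{LM} B.~Laurent and P.~Massart. Adaptive estimation of a quadratic functional by model selection. \emph{Ann. Statist.} 28 (2000).
\bibitem{NP} I.~Nourdin and G.~Peccati. \emph{Normal Approximations with Malliavin Calculus}. Cambridge University Press, 2012.
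\bibitem{RM} E.~Richard and A.~Montanari. A statistical model for tensor PCA. \emph{NIPS} (2014). arXiv:1411.1076.
\bibitem{U} D.~Unruh. Random oracles and auxiliary input. \emph{CRYPTO} (2007).
\bibitem{V} R.~Vershynin. Introduction to the non-asymptotic analysis of random matrices. In \emph{Compressed Sensing}, Cambridge University Press, 2012.
\bibitem{WZ} Y.~Wu and K.~Zhou. Sharp analysis of power iteration for tensor PCA. \emph{J. Mach. Learn. Res.} 25(195) (2024). arXiv:2401.01047.
\end{thebibliography}

\end{document}
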